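\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\qs}{q^*_{\cS,\cH}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{A VC Theory of Learning from Multiple Data Providers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

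\begin{abstract}
We study learning from $K$ overlapping data providers on an arbitrary domain. Provider $j$ returns samples from an unknown distribution $p$ conditioned on a known set $S_j$. Kleinberg, Saberi, Tan, and Velegkas showed that, on a domain of size $n$, PAC learning is possible exactly when every two points share a provider, and that it then takes between $n/\eps^2$ and roughly $n^2/\eps^2$ queries. They left general domains open.

We determine the optimal worst-case rate on general domains. For every class of sets of VC dimension $d$, estimating all of their probabilities to accuracy $\eps$ with confidence $1-\delta$ takes
\[
\Theta\!\left(\frac{d\sqrt K+K\log(1/\delta)}{\eps^2}\right)
\]
queries for the hardest family of $K$ providers in which every two points share a provider. Two rounds of queries attain this rate, and one round does not. The upper bound extends to density estimation and agnostic classification. On $[n]$, the worst-case rate in total variation is $\Theta(n\min\{n,\sqrt K\}/\eps^2)$.

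We also identify what governs the rate of each individual family. The \emph{provider dimension} $D$ is a weighted VC dimension that charges each shattered point for the redundancy needed to reach it. For every such family and every class, the sample complexity lies between $\Omega(D/\eps^2)$ and $\tilde O((D+K^{3/2})/\eps^2)$, and the additive term cannot be reduced. The upper bound is attained by a data mixture that does not depend on the class.
\end{abstract}

\section{Introduction}

Training data is increasingly assembled from providers whose holdings overlap. A developer who wants a model of the whole population must decide how much to buy from each provider and how to weight what arrives. Neither decision is obvious. The share of the population held by each provider is unknown, and a provider that is needed for its rare content may mostly return content that everyone else has too.

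Kleinberg, Saberi, Tan, and Velegkas~\cite{KSTV} recently proposed a model of this problem. A provider is a known subset $S$ of the domain, and a query to it returns a sample from $p(\cdot\mid S)$. For the task of learning $p$ in total variation on $[n]$, they proved that PAC learning is possible if and only if the family of providers is \emph{complete}, meaning that every two points lie in a common provider. They also showed that the optimal rates of complete families range from $n/\eps^2$ to about $n^2/\eps^2$.

These guarantees grow with the size of the domain. In the motivating applications the domain is enormous or continuous, and learning is possible only because the model class has bounded complexity. The extension to infinite domains is posed as an open problem in~\cite{KSTV}, along with the removal of logarithmic gaps and the treatment of other statistical tasks.

Two questions are central. First, if a class can be learned from $d/\eps^2$ independent samples, how much more can it cost to learn it from $K$ providers? One can simulate an independent sample with about $K$ queries, and a factor $K$ is in fact lost in estimating the probability of a single event. This suggests the answer $dK/\eps^2$, but the truth is much smaller. Second, which feature of the overlap pattern determines the cost for a particular family and a particular class?

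\subsection{Our Results}

We consider the task that underlies classical learning theory: estimating $p(H)$ simultaneously for all sets $H$ in a class $\cH$. Taking $\cH=2^{[n]}$ recovers the problem of~\cite{KSTV}. Table~\ref{tab:results} summarizes the results.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Task} & \textbf{Complete family} & \textbf{Previously}~\cite{KSTV} & \textbf{This paper}\\
\midrule
VC class & worst case & open & $\Theta\big((d\sqrt K+K\log\frac1\delta)/\eps^2\big)$\\
VC class & each with $K\le D^{2/3}$ & open & $\tilde\Theta(D/\eps^2)$\\
TV on $[n]$ & worst case & $\tilde O(n^2/\eps^2)$, tight for $K\asymp n^2$ & $\Theta(n\min\{n,\sqrt K\}/\eps^2)$\\
TV on $[n]$ & each with $K\le n^{2/3}$ & special families & $\Theta(D/\eps^2)$\\
\bottomrule
\end{tabular}
\caption{Optimal numbers of queries. Here $d$ is the VC dimension, $K$ is the number of providers, and $D$ is the provider dimension. The last three rows are for constant $\delta$.}
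\label{tab:results}
\end{table}

\paragraph{A square-root law.}
With independent samples from $p$, the optimal rate is $(d+\log(1/\delta))/\eps^2$. We show that $K$ providers multiply the dimension term by $\sqrt K$ and the confidence term by $K$ (Theorem~\ref{thm:main}). The upper bound holds for every complete family and makes no assumption on $p$. The lower bound holds for every class, and the two match up to absolute constants in all four parameters.

The learner first queries uniformly random providers. From the replies it finds a small collection of disjoint cells, each inside one provider, and estimates their masses. It then samples within the cells. The main difficulty is that the first round has only $O(K/\eps^2)$ queries, which is the worst-case price of estimating \emph{one} probability. We show that the cells can be chosen so that all of their masses are learned for this price.

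\paragraph{A dimension for each family.}
Give provider $j$ a weight $\nu_j\ge0$, and let the load $\nu(x)$ be the total weight of the providers containing $x$. The provider dimension is
\[
D=\sup_{F\text{ shattered by }\cH}\ \ \min_{\nu:\text{ all loads }\le1}\ \ \sum_{x\in F}\frac1{\nu(x)} .
\]
It equals $d$ if some provider holds the whole domain, and it never exceeds $d\sqrt K$. Theorem~\ref{thm:dim} shows that $D/\eps^2$ is the sample complexity, up to logarithmic factors and an additive $K^{3/2}/\eps^2$ that does not grow with the class. For total variation on $[n]$ there are no logarithmic factors, and $D$ is the value of a convex program.

\paragraph{Takeaways.}
\begin{itemize}
\item \textbf{The factor $K$ is paid once.} It is the cost of finding out how the providers fit together. Each further dimension of the model costs only $\sqrt K$.
\item \textbf{Uneven coverage is what makes overlap expensive.} If the providers can be weighted so that all loads are within a factor $\rho$ of each other, then large models cost only $O(\rho)$ times more than under ordinary sampling.
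\item \textbf{One data mixture serves every model.} Keep doubling the weight of each provider whose samples fall on lightly loaded points. Up to the additive term, the resulting mixture is nearly minimax optimal for all classes at once.
\end{itemize}

\subsection{Related Work}

\paragraph{Conditional sampling.}
Conditional sampling originates in distribution testing~\cite{CRS,CFGM}. The closest work to ours is~\cite{KSTV}. We take from it the model, the completeness condition, and the idea of diluting the replies with a heavy common point. Our Markov chain is a variant of the chains used in~\cite{KSTV,FKT}. Those works use a chain to produce independent samples, which here would give only $\tilde O(dK/\eps^2)$.

\paragraph{Biased sampling.}
Providers are a special case of Vardi's selection-bias model~\cite{Vardi}, whose asymptotic theory is due to Gill, Vardi, and Wellner~\cite{GVW}. Cl\'emen\c con and Laforgue~\cite{CL} prove finite-sample bounds for empirical risk minimization in that model, for given sample sizes and under overlap assumptions on the target. Harding, Singh, and Kandasamy~\cite{HSK} study budgeted collection from sources that differ in their composition over finitely many groups. Our bounds hold uniformly over all targets, so the masses of the providers and of their intersections are unknown and may be arbitrarily small.

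\paragraph{Importance sampling.}
When the masses $p(S_j)$ are known, the estimator of Section~\ref{sec:mixture} is the balance heuristic of Veach and Guibas~\cite{VG}. He and Owen~\cite{HO} optimize mixture weights for a given integrand. Our mixture approximately satisfies the same optimality conditions as a log-optimal portfolio~\cite{CT}. What is new is its near-minimax optimality for every class, with unknown masses.

\paragraph{Multi-distribution learning.}
In multi-distribution learning~\cite{BHPQ}, a hypothesis must perform well on each of $K$ unrelated distributions, and the optimal rate is $\tilde\Theta((d+K)/\eps^2)$~\cite{ZZC,Peng}. Theorem~\ref{thm:main} is the counterpart of that result for a single population seen through $K$ restrictions. It shows that here $d$ and $K$ do not simply add.

\section{Preliminaries}

The domain $X$ is a measurable space with measurable singletons, and $p$ is an unknown probability measure on it. The learner knows a family $\cS=(S_1,\dots,S_K)$ of nonempty measurable sets, with repetitions allowed. Write $p_j=p(S_j)$. A query to provider $j$ returns an independent sample from $P_j=p(\cdot\mid S_j)$. If $p_j=0$, then $P_j$ is some fixed distribution on $S_j$ that does not depend on $p$.

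The family is \emph{complete} if for all $x,y\in X$ some $S_j$ contains both. We write $W(x,y)$ for the least such $j$. All families below are complete. As observed in~\cite{KSTV}, if $x$ and $y$ share no provider then the replies do not depend on how $p$ splits its mass between $x$ and $y$. Completeness is therefore necessary for every class that separates points.

Throughout, $\cH$ is a class of measurable sets with VC dimension $1\le d<\infty$ that contains a set other than $\emptyset$ and $X$. We make the usual assumption that suprema over $\cH$ are measurable. Let $\|\mu\|_\cH=\sup_{H\in\cH}|\mu(H)|$, and let $\|\mu\|_1$ be the total variation norm of a signed measure, so that $\|\mu\|_\cH\le\|\mu\|_1$. The letters $c,C$ denote positive absolute constants that may change between occurrences. We assume that $\eps$ is below a small absolute constant and that $\delta\le1/3$.

\begin{definition}[Query complexity]
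$\qs(\eps,\delta)$ is the least $q$ for which some adaptive randomized learner, making at most $q$ queries, outputs a function $\hat p:\cH\to\R$ such that, for every $p$, we have $\|\hat p-p\|_\cH\le\eps$ with probability at least $1-\delta$.
\end{definition}

\paragraph{Measures of overlap.}
For weights $\nu\in\R_{\ge0}^K$, the \emph{load} of $x$ is $\nu(x)=\sum_{j:x\in S_j}\nu_j$. We call $\nu$ a \emph{packing} if $\nu(x)\le1$ for all $x\in X$. Only finitely many of these constraints are distinct, so the packings form a polytope. Every packing satisfies $\sum_j\nu_jp_j=\int\nu\,dp\le1$.

\begin{definition}[Redundancy and provider dimension]
The \emph{redundancy} $\rho$ of $\cS$ is the least number such that some packing has all loads at least $1/\rho$. For finite $F\subseteq X$ let
\[
\Lambda(F)=\min_{\nu\text{ a packing}}\ \sum_{x\in F}\frac1{\nu(x)}.
\]
The \emph{provider dimension} of $(\cS,\cH)$ is $D=\sup\{\Lambda(F):F\text{ is shattered by }\cH\}$.
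\end{definition}

By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\text{if every packing has }\sum_{x\in F}\nu(x)\le t,\quad\text{then}\quad\Lambda(F)\ge|F|^2/t.
\end{equation}

\begin{proposition}\label{prop:rho}
We have $\rho\le\sqrt K$ and $d\le D\le\rho d$.
\end{proposition}

\begin{proof}
The providers containing any one point cover $X$. If some point lies in at most $\sqrt K$ providers, give each of those weight $1/\sqrt K$. Otherwise give every provider weight $1/K$. In both cases all loads lie in $[1/\sqrt K,1]$. The second claim follows from the definitions.
\end{proof}

Appendix~\ref{app} collects the standard tools that we use.

\section{The Number of Providers and Sample Complexity}\label{sec:main}

In this section we determine the cost of learning from the hardest family of $K$ providers.

\begin{theorem}[Square-root law]\label{thm:main}
For every complete family $\cS$ of $K$ providers and every class $\cH$ of VC dimension $d$,
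\[
\qs(\eps,\delta)\le C\,\frac{d\sqrt K+K\log(1/\delta)}{\eps^2},
\]
and two rounds of queries suffice. Conversely, for every $K$ and every such $\cH$ on a domain with at least $2K$ points, some complete family of $K$ providers satisfies the reverse inequality with $c$ in place of $C$.
\end{theorem}

We begin with the idea of the upper bound. Any point $x$ divides the domain into cells, according to the provider $W(x,y)$ that it shares with $y$. If a few of these cells hold much of the mass, then $x$ gives us a cheap way to cover that mass. If many cells are needed, then $x$ has many different routes to the rest of the domain. A random walk then forgets $x$ quickly, and it estimates the masses of sets of such points very accurately. So we choose the point that needs the fewest cells, say $\ell$. Almost all other points need at least $\ell$, and this is just enough accuracy to estimate $\ell$ masses for the price of one.

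\subsection{A Resampling Chain: Variance from Star Partitions}

One step of the \emph{resampling chain} draws $j\in[K]$ uniformly and queries provider $j$. The chain moves to the reply if its current state lies in $S_j$, and stays put otherwise. Its queries are nonadaptive, and it preserves $p$. For $f\in L^2(p)$, let $f_j=\int f\,dP_j$ if $p_j>0$ and $f_j=0$ otherwise, and define
\[
\cE(f)=\sum_j\int_{S_j}(f-f_j)^2\,dp,
\qquad
\|A\|_*=\sup\Big\{\int_Af\,dp:\ \int f\,dp=0,\ \cE(f)\le1\Big\}.
\]
For an integer $T\ge1$, let $\hat\pi_T$ be the empirical measure of $KT$ consecutive states of the chain started from $p$. Note that $\E\hat\pi_T=p$.

\begin{lemma}[Basic properties of the chain]\label{lem:chain}
\begin{enumerate}
\item[(a)] From any start, the state after $Kt$ steps can be coupled to equal a sample from $p$ with probability at least $1-e^{-t}$.
\item[(b)] $\operatorname{Var}_p(f)\le\cE(f)$. In particular, $\|A\|_*\le\sqrt{p(A)}$.
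\item[(c)] $\E(\hat\pi_T(A)-p(A))^2\le2\|A\|_*^2/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), drive a stationary copy with the same indices and replies. Copies at $x$ and $y$ merge when the index $W(x,y)$ is drawn, which has probability $1/K$ at each step. For (b), completeness gives
\[
\operatorname{Var}_p(f)\le\frac12\sum_j\int_{S_j}\int_{S_j}(f(x)-f(y))^2\,dp(x)\,dp(y)=\sum_jp_j\int_{S_j}(f-f_j)^2\,dp\le\cE(f).
\]
For (c), the transition operator $Q$ is an average of orthogonal projections in $L^2(p)$, and $\langle f,(I-Q)f\rangle=\cE(f)/K$. By (b), its spectrum on mean-zero functions lies in $[0,1-1/K]$. Put $g=\1_A-p(A)$, $f=\sum_{t\ge0}Q^tg$, and $s=\langle g,f\rangle=\cE(f)/K$. All covariances $\langle g,Q^tg\rangle$ are nonnegative, so the variance in (c) is at most $2s/(KT)$. Finally $s\le\|A\|_*\sqrt{Ks}$, so $s\le K\|A\|_*^2$.
\end{proof}

Fix a set $R$ of mass $\beta=p(R)>0$. The \emph{star partition of $R$ at $x$} has the cells
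\[
\Gamma_j(x)=\{y\in R:W(x,y)=j\}\subseteq S_j,\qquad j\in[K].
\]
For $x\in R$, let $\ell_R(x)$ be the least number of these cells whose union has mass at least $\beta/2$. It depends only on which providers contain $x$, and it is at most their number. Set $\ell_R(x)=\infty$ for $x\notin R$. The next lemma is the key step of the paper. Its bound does not depend on the number of sets being estimated.

\begin{lemma}[Star lemma]\label{lem:star}
Let $A_1,\dots,A_t$ be disjoint subsets of $\{x\in R:\ell_R(x)\ge\ell\}$. Then
\[
\E\Big(\max_{J\subseteq[t],\,|J|\le\ell}\ \sum_{i\in J}|\hat\pi_T(A_i)-p(A_i)|\Big)^2\le\frac{36\beta}T.
\]
\end{lemma}

\begin{proof}
We first show that every $A\subseteq\{x\in R:\ell_R(x)\ge\ell\}$ satisfies
\begin{equation}\label{eq:star}
\|A\|_*\le\sqrt{2p(A)/\ell}+p(A)\sqrt{8/\beta}.
\end{equation}
For $x\in A$, discard the $\ell-1$ heaviest cells of its star partition. The remaining cells have total mass more than $\beta/2$, and each has mass at most $\beta/\ell$. Let $g(x,\cdot)\le2/\beta$ be the density, with respect to $p$, of $p$ conditioned on their union. For $x\in A$ and $y\in X$ define
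\[
m_j(x)=\int g(x,y)\1\{W(x,y)=j\}\,dp(y),\qquad n_j(y)=\int_Ag(x,y)\1\{W(x,y)=j\}\,dp(x),
\]
and let $n=\sum_jn_j$. Both $m_j$ and $n_j$ vanish outside $S_j$. Since $\sum_jm_j(x)=1$ and $m_j(x)\le2/\ell$, we have $\sum_j\int_Am_j^2\,dp\le2p(A)/\ell$. Since $\int n\,dp=p(A)$ and $n\le2p(A)/\beta$, we have $\sum_j\int n_j^2\,dp\le\int n^2\,dp\le2p(A)^2/\beta$.

Let $f$ have mean zero and $\cE(f)\le1$. Integrate the identity
\[
f(x)=\big(f(x)-f_{W(x,y)}\big)+\big(f_{W(x,y)}-f(y)\big)+f(y)
\]
against $\1_A(x)g(x,y)\,dp(x)\,dp(y)$ to get
\[
\int_Af\,dp=\sum_j\int_Am_j(f-f_j)\,dp+\sum_j\int n_j(f_j-f)\,dp+\int nf\,dp.
\]
By Cauchy--Schwarz, the first term is at most $\sqrt{2p(A)/\ell}$ and the second is at most $p(A)\sqrt{2/\beta}$. The third obeys the same bound as the second, because $\int f^2dp\le1$ by Lemma~\ref{lem:chain}(b). This proves~\eqref{eq:star}.

Ignore sets $A_i$ of mass zero, and let $u_i$ and $v_i$ be the two terms of~\eqref{eq:star} for $A_i$. By Lemma~\ref{lem:chain}(c), $|\hat\pi_T(A_i)-p(A_i)|=(u_i+v_i)\xi_i$ with $\E\xi_i^2\le2/T$. The maximum in the statement is at most $(\ell\sum_iu_i^2\xi_i^2)^{1/2}+\sum_iv_i\xi_i$. The $L^2$ norm of this variable is at most $\sqrt{2/T}\,(\sqrt{2\beta}+\sqrt{8\beta})=6\sqrt{\beta/T}$.
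\end{proof}

\subsection{The Learner: Calibrate, Then Sample}

The learner repeatedly removes a constant fraction of the remaining mass, each time using as few cells as it can. For large integer constants $C_1,C_2$, put
\[
L=\lceil\log_{4/3}(1/\eps)\rceil,\qquad k=\lceil C_1L/\eps\rceil,\qquad T=C_2Lk,\qquad\kappa=\lceil3\sqrt K\rceil.
\]

\medskip\hrule\smallskip
\noindent\textbf{Algorithm 1: Weighted sampling from providers.} The input is $\eps$ and $N\ge\sqrt K/\eps^2$.
\begin{enumerate}
\item \emph{Choose the cells.} Set $R_0=X$. In stage $s=0,\dots,L-1$ do the following.
\begin{enumerate}
\item Draw $k$ independent \emph{pivots} from $p$. For each pivot in $R_s$, the star partition of $R_s$ at that pivot is a \emph{candidate}.
\item Form $\lceil k\eps\rceil$ more candidates. For each, draw independent uniform indices $j_1,\dots,j_\kappa$ and take the cells $(R_s\cap S_{j_i})\setminus\bigcup_{i'<i}S_{j_{i'}}$ for $i\le\kappa$.
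\item Draw a fresh $\hat\pi_T$. Consider all collections of at most $\kappa$ cells of a single candidate whose union $U$ has $\hat\pi_T(U)\ge\hat\pi_T(R_s)/3$. Select one with the fewest cells, or the empty collection if there is none. Set $R_{s+1}=R_s\setminus U$.
\end{enumerate}
\item \emph{Estimate their masses.} Draw a fresh $\hat\pi_{\lceil1/\eps^2\rceil}$, and let $a_A$ be its value on each selected cell $A$.
\item \emph{Sample within the cells.} For each cell $A$ selected in stage $s$, make $N_s=\lceil N(3/4)^{s/2}\rceil$ queries to a provider containing $A$. Keep the $M_A$ replies that fall in $A$, and give each the weight $\min\{a_A/M_A,\,2/N_s\}$. Output the weighted sum $\hat p=\sum_iw_i\delta_{X_i}$ of the kept points.
\end{enumerate}
\hrule\medskip

As written, the algorithm uses $n_0=L(k+1)+1$ exact samples from $p$, as pivots and as starting states. We call this the \emph{ideal run}. The \emph{real run} replaces each of them by the endpoint of a separate walk of $K\lceil\log(100n_0)\rceil$ steps. By Lemma~\ref{lem:chain}(a), the two runs can be coupled to agree with probability at least $0.99$.

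Steps 1 and 2 of the real run make $O(K(L^3/\eps+1/\eps^2))=O(K/\eps^2)$ queries. All go to uniformly random providers, so they form one round. Step 3 is a second round of at most $\kappa\sum_sN_s=O(N\sqrt K)$ queries. Given membership tests for the providers, the running time is polynomial in $K$ and $N$.

\begin{lemma}[Calibration]\label{lem:calib}
In the ideal run, with probability at least $0.98$, the outcome of Step 1 satisfies:
\begin{enumerate}
\item[(a)] $p(R_s)\le(3/4)^s$ for all $s<L$, and $p(R_L)\le\eps$;
\item[(b)] $\E\sum_A|a_A-p(A)|\le50\eps$, where the sum is over all selected cells and the expectation is over Step 2.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the history before stage $s$, write $R=R_s$ and $\beta=p(R)$, and suppose $\beta>\eps$. Let $\ell_0$ be the minimum of $\ell_R$ over the pivots, and let $Z_s=\{x\in R:\ell_R(x)<\ell_0\}$. A fresh sample from $p$ lies in $Z_s$ only if it is the strict minimizer of $\ell_R$ among $k+1$ independent samples. Hence
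\begin{equation}\label{eq:Z}
\E\,\hat\pi_T(Z_s)=\E\,p(Z_s)\le1/k.
\end{equation}
By Markov's inequality and Lemma~\ref{lem:chain}, except with probability $C/(k\eps)$ we have
\begin{equation}\label{eq:small}
\max\big\{p(Z_s),\ \hat\pi_T(Z_s),\ |\hat\pi_T(R)-\beta|\big\}\le\beta/100.
\end{equation}

\smallskip\noindent\textbf{A small collection exists.}
Let $\ell^*\le\ell_0$ be the least number of cells of a single candidate that have total $p$-mass at least $\beta/2$. If $\ell_0\le\sqrt K$, then $\ell^*\le\kappa$. Otherwise every point of $R\setminus Z_s$ lies in more than $\sqrt K$ providers, and a candidate from Step 1(b) misses it with probability at most $e^{-3}$. When $p(Z_s)\le\beta/100$, such a candidate misses expected mass at most $0.06\beta$, so it covers half of $R$ with probability at least $1/2$. Thus, at the price of a further failure probability $2^{-k\eps}$, we may assume $\ell^*\le\kappa$.

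\smallskip\noindent\textbf{The algorithm finds one.}
Condition on the pivots and candidates. For each candidate, apply Lemma~\ref{lem:star} with $\ell=\ell^*$ to its cells with $Z_s$ removed. Except with probability $C/(\beta T)$, every union $U$ of at most $\ell^*$ of its cells satisfies $|\hat\pi_T(U\setminus Z_s)-p(U\setminus Z_s)|\le\beta/100$. The expected number of candidates is $k\beta+\lceil k\eps\rceil\le3k\beta$. So this holds for all candidates except with probability $Ck/T$. With~\eqref{eq:small}, all these unions satisfy
\[
|\hat\pi_T(U)-p(U)|\le0.02\beta.
\]
The collection defining $\ell^*$ has $\hat\pi_T$-mass at least $0.48\beta\ge\hat\pi_T(R)/3$. Hence the algorithm selects at most $\ell^*$ cells, and their union has $p$-mass at least $0.33\beta-0.02\beta\ge\beta/4$.

\smallskip\noindent\textbf{Combining the stages.}
For large $C_1,C_2$, each stage fails with probability at most $1/(100L)$. By~\eqref{eq:Z}, the sum of $p(Z_s)$ over the stages with $p(R_s)>\eps$ is at most $\eps$ with probability at least $0.99$. Assume that this holds and that no stage fails. Then $p(R_s)\le\max\{\eps,(3/4)^s\}$ for all $s$, which gives (a).

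In a stage with $p(R_s)>\eps$, at most $\ell^*\le\ell_0$ cells were selected. By Lemma~\ref{lem:star}, they contribute at most $6\eps\sqrt{p(R_s)}+2p(Z_s)$ to the expectation in (b). The cells of all other stages have total mass at most $\eps$, so they contribute at most $2\eps$. Since $\sum_s(3/4)^{s/2}<7.5$, the total is at most $49\eps$.
\end{proof}

The next proposition says that the output is as useful as $N$ independent samples from a distribution close to $p$.

\begin{proposition}[Weighted sample]\label{prop:sample}
In the ideal run, let $\cG$ be generated by Steps 1 and 2 and the counts $M_A$. Given $\cG$, the weights $w_i$ are fixed and the points $X_i$ are independent. We have $\E\hat p\le p$ as measures. Moreover, with probability at least $0.95$, the measure $\bar p=\E[\hat p\mid\cG]$ and the weights satisfy
\begin{equation}\label{eq:good}
\|\bar p-p\|_1\le C\eps\qquad\text{and}\qquad\sum_iw_i^2\le C/N.
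\end{equation}
\end{proposition}

\begin{proof}
Cells of mass zero have $a_A=0$ almost surely, so we ignore them. Write $N_A=N_s$ for a cell of stage $s$. Given $\cG$, the points kept for $A$ are independent with law $p(\cdot\mid A)$, so
\[
\bar p=\sum_A\min\{a_A,\,2M_A/N_A\}\,p(\cdot\mid A).
\]
Since $a_A$ has mean $p(A)$ given Step 1, we get $\E\hat p\le p$.

Now fix an outcome of Step 1 as in Lemma~\ref{lem:calib}. Then
\[
\|\bar p-p\|_1\le p(R_L)+\sum_A|a_A-p(A)|+\sum_A\big(p(A)-2M_A/N_A\big)_+.
\]
The count $M_A$ is binomial with $N_A$ trials and success probability $\theta\ge p(A)$. Since $(\theta-2z)_+\le(\theta-z)^2/\theta$, each term of the last sum has mean at most $1/N_A$. Also $\sum_A1/N_A\le\kappa\sum_{s<L}1/N_s\le C\sqrt K/(N\sqrt\eps)\le C\eps$. Hence $\E\|\bar p-p\|_1\le C\eps$. Finally,
\[
\E\sum_iw_i^2\le\E\sum_A\frac{2a_A}{N_A}\le\sum_{s<L}\frac{2p(R_s)}{N_s}\le\frac{15}N.
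\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

\paragraph{Upper bound.}
We use the uniform median-of-means argument of Lugosi and Mendelson~\cite{LM}. Let $B=\lceil50\log(2/\delta)\rceil$ and $N=C_3(\sqrt K+d/B)/\eps^2$. Run Algorithm 1 independently $B$ times in parallel, and for each $H$ output the median of $\hat p_1(H),\dots,\hat p_B(H)$. This takes two rounds and $O(BN\sqrt K)=O((d\sqrt K+KB)/\eps^2)$ queries.

Couple each real run to an ideal run, independently across runs. A run is \emph{bad} if the coupling fails or the ideal run violates~\eqref{eq:good}. Each run is bad with probability at most $0.06$. By Hoeffding's inequality, at most $B/5$ runs are bad, except with probability $e^{-B/50}$.

Now consider the ideal runs, and condition on all their $\sigma$-fields $\cG$. Let $G$ be the set of runs satisfying~\eqref{eq:good}. The signed measures $\xi_b=\hat p_b-\bar p_b$ are independent and centered. Define
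\[
\Phi=\sup_{H\in\cH}\sum_{b\in G}\min\{1,|\xi_b(H)|/\eps\}.
\]
For $b\in G$ we have $\E|\xi_b(H)|\le C/\sqrt N$. Let $\sigma_b$ be independent uniform signs. Symmetrization and the contraction principle give the first inequality below. The second is Lemma~\ref{lem:vc}(b), applied for each fixed choice of signs:
\[
\E\Phi\le\frac{CB}{\eps\sqrt N}+\frac2\eps\,\E\Big\|\sum_{b\in G}\sigma_b\xi_b\Big\|_\cH\le\frac C\eps\Big(\frac B{\sqrt N}+\sqrt{\frac{dB}N}\Big).
\]
For large $C_3$ this is at most $B/10$. Changing one run changes $\Phi$ by at most $1$. By McDiarmid's inequality, $\Phi\le B/5$ except with probability $e^{-B/50}$. Thus with probability at least $1-\delta$, for every $H$ at least $3B/5$ real runs are within $C\eps$ of $p(H)$, and so is their median. Rescaling $\eps$ gives the upper bound.

\paragraph{Lower bound: the confidence term.}
For $K=1$, apply Lemma~\ref{lem:two} with $|F|=1$. Let $K\ge2$, and take $H\in\cH$ other than $\emptyset$ and $X$. Since $|X|\ge2K$, there is a set $F$ of $K-1$ points on one side of $H$ and a point $o$ on the other. Let $Y=X\setminus(F\cup\{o\})$. The providers $Y\cup F$ and $Y\cup\{o,x\}$, for $x\in F$, form a complete family. Lemma~\ref{lem:two} gives $\qs(\eps,\delta)\ge cK\log(1/\delta)/\eps^2$.

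\paragraph{Lower bound: the dimension term.}
We use a grouped version of the hub construction of~\cite{KSTV}. Let $d\ge2$ and $g=\min\{d-1,\lfloor\sqrt K\rfloor\}$. Split a shattered set $F$ of size $d-1$ into groups $F_1,\dots,F_g$ of size at most $2|F|/g$. Take the complete family
\begin{equation}\label{eq:hub}
(X\setminus F)\cup F_a\cup F_b,\qquad a,b\in[g],
\end{equation}
and repeat providers until there are $K$. All providers contain the nonempty set $X\setminus F$, so every packing has $\sum_j\nu_j\le1$. Hence $\sum_{x\in F}\nu(x)\le4|F|/g$, and $\Lambda(F)\ge(d-1)g/4$ by~\eqref{eq:cs}. Proposition~\ref{prop:lower} below now gives
\begin{equation}\label{eq:hublb}
\qs(\eps,1/3)\ge c\,d\min\{d,\sqrt K\}/\eps^2.
\end{equation}
If $d\le\sqrt K$, the confidence term already dominates $d\sqrt K$. So in all cases the harder of the two families proves the theorem.\qed

\subsection{Consequences}

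\begin{corollary}[Exact rate on a finite domain]\label{cor:finite}
For $n\ge2$, the largest query complexity of learning in total variation on $[n]$, over complete families of $K$ providers and with $\delta=1/3$, is $\Theta(n\min\{n,\sqrt K\}/\eps^2)$.
\end{corollary}

\begin{proof}
Keeping one provider for each pair leaves a complete family of size $K'\le\min\{K,n^2\}$. Apply Theorem~\ref{thm:main} to it with $d=n$, and note that $K'\le n\sqrt{K'}$. The lower bound is~\eqref{eq:hublb}.
\end{proof}

This removes the logarithmic gap from the quadratic rate of~\cite{KSTV}. With $K=\lceil n^{2\gamma}\rceil$ it also gives families of exact rate $\Theta(n^{1+\gamma}/\eps^2)$, for every $\gamma\in(0,1)$.

\begin{corollary}[Density estimation and classification]
With $O((d\sqrt K+K\log(1/\delta))/\eps^2)$ queries, each of the following can be done with probability at least $1-\delta$.
\begin{enumerate}
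\item[(a)] Given a class $\mathcal P$ of densities whose sets $\{x:f(x)>f'(x)\}$, for $f,f'\in\mathcal P$, have VC dimension at most $d$, find $\hat f\in\mathcal P$ with $\TV(\hat f,p)\le3\inf_{f\in\mathcal P}\TV(f,p)+\eps$.
\item[(b)] Given a class of binary classifiers of VC dimension $d$ and providers of labeled examples, find a classifier whose error under $p$ is within $\eps$ of the best in the class.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{thm:main} to the stated sets and use Yatracos's minimum-distance estimate~\cite{DL}. For (b), apply it to the error sets of the classifiers and minimize the estimated error.
\end{proof}

\begin{remark}[A reusable sampler]
After Steps 1 and 2, choose a cell with probability proportional to $a_A$ and query its provider until the reply falls in $A$. Lemma~\ref{lem:calib} controls the law of the result, and $\E\sum_Aa_A/p(A)\le\kappa L$ controls the cost. So with probability at least $0.9$, after $O(K/\eps^2)$ queries one can draw any number of independent samples from a distribution $O(\eps)$-close to $p$ in total variation, at $O(\sqrt K\log(1/\eps))$ expected queries each.
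\end{remark}

\begin{remark}[One round is not enough]
Let the providers be the $K=r^2+r+1$ lines of a projective plane of order $r$, and let $\cH$ consist of all subsets of lines. Then $d=r+1$, so $O(K/\eps^2)$ queries suffice in two rounds. A nonadaptive learner with $q$ queries asks some line at most $q/K$ times in expectation. If the support of $p$ is that line, every other line returns a fixed point. The classical $\Omega(r/\eps^2)$ bound for learning a distribution on $r+1$ points then forces $q=\Omega(K^{3/2}/\eps^2)$.
\end{remark}

\section{Overlap Structure and the Provider Dimension}\label{sec:dim}

Theorem~\ref{thm:main} describes the hardest family of each size. We now turn to individual families.

\begin{theorem}[Characterization by the provider dimension]\label{thm:dim}
For every complete family $\cS$ of $K$ providers and every class $\cH$ of VC dimension $d$,
\[
c\,\frac D{\eps^2}\ \le\ \qs(\eps,1/3)\ \le\ C\,\frac{D+K^{3/2}}{\eps^2}\,\log^5\frac{dK}\eps.
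\]
In addition, the following bounds hold without logarithmic factors.
\begin{enumerate}
\item[(a)] For every $\cH$, we have $\qs(\eps,1/3)\le C(\rho d+K^{3/2})/\eps^2$.
\item[(b)] If $X=[n]$ and $\cH=2^{[n]}$, then $\qs(\eps,1/3)\le C(D+K^{3/2})/\eps^2$. In particular, the rate is $\Theta(\Lambda([n])/\eps^2)$ whenever $K\le n^{2/3}$.
\end{enumerate}
\end{theorem}

\begin{remark}[The additive term is necessary]
Take the $g^2$ providers~\eqref{eq:hub} with $|F|=g^2$ on $X=F\cup\{o\}$, and add every singleton as a provider. Let $\cH=2^X$. Then $K=2g^2+1$, $\rho=1$, and $D=|X|\le K$. Queries to singletons reveal nothing, so~\eqref{eq:hublb} still shows that $\Omega(K^{3/2}/\eps^2)$ queries are needed.
\end{remark}

\begin{remark}[Halfspaces]
Let $\cH$ be the halfspaces of $\R^{d-1}$, where $d\ge4K^{3/2}$. Suppose that every nonempty region of the Venn diagram of $\cS$ has nonempty interior. Then the rate is $\Theta(\rho d/\eps^2)$. Indeed, the minimax theorem gives a distribution $\mu$ on regions with $\int\nu\,d\mu\le1/\rho$ for all packings. By Carath\'eodory's theorem, it can be supported on $K+1$ regions. Place $\lfloor d\mu(R)\rfloor$ points in each region $R$, all in general position. This is a shattered set of at least $d/2$ points, so $D\ge\rho d/4$ by~\eqref{eq:cs}.
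\end{remark}

\subsection{Lower Bound: Hard Instances from Duality}

The dual of the program defining $\Lambda(F)$ produces a measure that dilutes every provider meeting $F$. This measure plays the role of the single heavy point in~\cite{KSTV}.

\begin{proposition}\label{prop:lower}
If $\cH$ shatters $F$, then $\qs(\eps,1/3)\ge c\Lambda(F)/\eps^2$.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(F)$. Lemma~\ref{lem:two}, applied to two points separated by $\cH$, gives $\qs(\eps,1/3)\ge c/\eps^2$ for every family. So we may assume that $\Lambda$ exceeds a large constant.

Let $\nu^*$ attain $\Lambda$, and define a distribution on $F$ by $\mu_x=1/(\Lambda\nu^*(x))$. First-order optimality says that $\sum_{x\in F}\mu_x^2\nu(x)\le1/\Lambda$ for every packing $\nu$. By linear programming duality, there is a finitely supported probability measure $h$ on $X$ with
\begin{equation}\label{eq:dual}
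\sum_{x\in F\cap S_j}\mu_x^2\le h(S_j)/\Lambda\qquad\text{for all }j.
\end{equation}
In particular $\max_x\mu_x\le\Lambda^{-1/2}$, and hence $\sum_x\mu_x^2\le\Lambda^{-1/2}$.

Let $\alpha=200\eps\le1/2$, and draw $\sigma\in\{\pm1\}^F$ uniformly. The target $p_\sigma$ is the normalization of
\[
v_\sigma=h+\sum_{x\in F}\mu_x(1+\alpha\sigma_x)\delta_x.
\]
We have $\|p_\sigma-v_\sigma/2\|_1=\alpha|\sum_x\mu_x\sigma_x|/2$. By Chebyshev's inequality, this is at most $\eps$ with probability at least $0.99$. Let $\Delta(\sigma,\tau)=\mu\{x:\sigma_x\ne\tau_x\}$. Since $F$ is shattered, $\|v_\sigma-v_\tau\|_\cH\ge\alpha\Delta(\sigma,\tau)$.

Given a successful learner with $q$ queries, let $\hat\sigma$ minimize $\|\hat p-v_{\hat\sigma}/2\|_\cH$. If $\|\hat p-v_\sigma/2\|_\cH\le2\eps$, then $\Delta(\sigma,\hat\sigma)\le8\eps/\alpha=0.04$. Therefore $\E\Delta(\sigma,\hat\sigma)\le1/3+0.01+0.04<0.4$.

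Let $\Pi_\sigma$ be the law of the transcript, and let $\sigma^x$ be $\sigma$ with coordinate $x$ flipped. By Lemma~\ref{lem:kl}, the divergence between the replies of provider $j$ under $\sigma$ and $\sigma^x$ is at most $8\alpha^2\mu_x/h(S_j)$ if $x\in S_j$. It is zero otherwise. The chain rule and~\eqref{eq:dual} give
\[
\sum_x\mu_x\KL(\Pi_\sigma\|\Pi_{\sigma^x})\le8\alpha^2q/\Lambda.
\]
As in Assouad's lemma, pair each $\sigma$ with $\sigma^x$. Pinsker's and Jensen's inequalities then give
\[
\E\Delta(\sigma,\hat\sigma)\ge\frac12-\frac12\,\E_\sigma\sum_x\mu_x\TV(\Pi_\sigma,\Pi_{\sigma^x})\ge\frac12-\alpha\sqrt{q/\Lambda}.
\]
Hence $q\ge\Lambda/(100\alpha^2)$.
\end{proof}

\subsection{Sampling a Mixture with Unknown Masses}\label{sec:mixture}

Fix weights $\nu$, not necessarily a packing, with all loads at least $1/\sqrt K$. Put
\[
e_j=\int\frac{dP_j(x)}{\nu(x)}\in(0,\sqrt K].
\]
A learner who knew the masses $p_j$ could take $N_j^*=\lfloor N\nu_jp_j\rfloor$ samples $X_{j,t}$ from each provider $j$ and form
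\begin{equation}\label{eq:oracle}
\tilde p=\frac1N\sum_j\sum_{t\le N_j^*}\frac{\delta_{X_{j,t}}}{\nu(X_{j,t})}.
\end{equation}
Since $\sum_j\nu_jp_j\,dP_j=\nu\,dp$, we have $\|\E\tilde p-p\|_1\le\sum_je_j/N\le K^{3/2}/N$. For the same reason, every $\varphi\ge0$ satisfies
\begin{equation}\label{eq:intensity}
\E\sum_j\sum_{t\le N_j^*}\varphi(X_{j,t})\le N\int\varphi\,\nu\,dp.
\end{equation}
Algorithm 1 lets us imitate this estimator without knowing the masses.

\begin{lemma}[Imitating the mixture]\label{lem:mix}
Let $N\ge K^{3/2}/\eps^2$, and suppose $\int\nu\,dp\le\gamma$ for a known $\gamma\ge1$. With $O(\gamma N)$ queries one can output a measure $\hat p$, coupled with $\tilde p$, such that with probability at least $0.9$,
\[
\|\hat p-p\|_\cH\le\|\tilde p-\E\tilde p\|_\cH+C\eps.
\]
\end{lemma}

\begin{proof}
The functions $\phi_j(x)=\nu_j\1_{S_j}(x)/\nu(x)$ sum to $1$, and $b_j:=\int\phi_j\,dp=\nu_jp_je_j$. Run Algorithm 1 with sample parameter $K/\eps^2$, which takes $O(K^{3/2}/\eps^2)$ queries. Let $\hat b_j$ be the integral of $\phi_j$ against its output. We analyze the ideal run. By Proposition~\ref{prop:sample}, $\E\hat b_j\le b_j$. Given $\cG$, the variances of the $\hat b_j$ sum to at most $\sum_iw_i^2$. So on the event~\eqref{eq:good},
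\begin{equation}\label{eq:b}
\E\big[\|\hat b-b\|_1\mid\cG\big]\le\|\bar p-p\|_1+\Big(K\sum_iw_i^2\Big)^{1/2}\le C\eps.
\end{equation}

If $N\hat b_j<\sqrt K$, set $N_j=\Sigma_j=0$. Otherwise, query provider $j$ until the sum $\Sigma_j$ of $1/\nu(x)$ over the replies first reaches $N\hat b_j$, and let $N_j$ be the number of queries. In both cases $|\Sigma_j-N\hat b_j|\le\sqrt K$ and $\Sigma_j\le2N\hat b_j$. Each summand has mean $e_j$ and variance at most $e_j\sqrt K$. Wald's two identities give
\[
e_j\,\E N_j\le2Nb_j,\qquad\E(\Sigma_j-N_je_j)^2\le e_j\sqrt K\,\E N_j\le2N\sqrt K\,b_j.
\]
Using $b_j=\nu_jp_je_j$ and $\sum_jb_j=1$, we obtain
\begin{equation}\label{eq:wald}
\E\sum_jN_j\le2\gamma N,\qquad\frac1N\,\E\sum_j|\Sigma_j-N_je_j|\le\sqrt{2K^{3/2}/N}\le2\eps.
\end{equation}

Now take $N_j$ fresh samples from each provider $j$, and define $\hat p$ by~\eqref{eq:oracle} with $N_j$ in place of $N_j^*$. Let $\hat p$ and $\tilde p$ use initial segments of the same sample sequences. Since $|N_j^*e_j-Nb_j|\le\sqrt K$, the mean of $\|\hat p-\tilde p\|_1$ over the fresh samples is at most
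\[
\frac1N\sum_j|N_j-N_j^*|\,e_j\le\frac1N\sum_j|N_je_j-\Sigma_j|+\|\hat b-b\|_1+\frac{2K^{3/2}}N.
\]
Apply Markov's inequality, with failure probability $0.01$ each time, to this bound, to~\eqref{eq:b}, and to the two bounds in~\eqref{eq:wald}. Abort if the number of queries exceeds $C\gamma N$. The coupling with the real run and the event~\eqref{eq:good} add $0.06$ to the failure probability. So $\|\hat p-\tilde p\|_1\le C\eps$ with probability at least $0.9$, which proves the lemma.
\end{proof}

\subsection{One Mixture for Every Class}

We call $\nu$ \emph{balanced} if all loads are at least $1/\sqrt K$ and $e_j\le4$ for every $j$. Informally, no provider specializes in points that the mixture neglects.

\begin{lemma}[Doubling]\label{lem:double}
With $O(K^{3/2}\log^2(2K))$ queries one can find, with probability at least $0.99$, a balanced $\nu$ with $\int\nu\,dp\le2+\frac12\lceil\log_2K\rceil$.
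\end{lemma}

\begin{proof}
Start from the packing in Proposition~\ref{prop:rho} and add $1/K$ to each weight. All loads now lie in $[1/\sqrt K,2]$. Repeat the following $\lceil\log_2K\rceil$ times. Estimate each current $e_j$ from $C\sqrt K\log(2K)$ fresh samples, and then double every $\nu_j$ whose estimate exceeds $3$. Since $0\le1/\nu(x)\le\sqrt K$, Chernoff's bound shows that with probability at least $0.99$, in every iteration, the doubled providers have $e_j\ge2$ and the others have $e_j\le4$.

At all times $\sum_j\nu_jp_je_j=1$. So one iteration raises $\int\nu\,dp=\sum_j\nu_jp_j$ by at most $1/2$. Loads never decrease, so a provider that was left undoubled even once ends with $e_j\le4$. A provider that was always doubled ends with $\nu_j\ge1$, and hence with $e_j\le1$.
\end{proof}

It remains to connect balance with the provider dimension. We show that a random subsample of a balanced mixture meets each provider at most in proportion to its mass, apart from a few points. Its large subsets then have large $\Lambda$, so they cannot be shattered. Dudley's subsampling argument~\cite{Dudley} turns this into an entropy bound.

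\begin{lemma}[Uniform convergence for balanced mixtures]\label{lem:entropy}
Let $\nu$ satisfy the conclusion of Lemma~\ref{lem:double}, let $N\ge K^{3/2}/\eps^2$, and put $\lambda=\log N$. With probability at least $0.9$,
\[
\|\tilde p-\E\tilde p\|_\cH\le C\,\frac{\lambda^2\sqrt D+\lambda K^{3/4}}{\sqrt N}.
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_{n}$ be the independent sample points in~\eqref{eq:oracle}. Since $n\le N\int\nu\,dp$ and $\eps$ is small, $n+1\le N^2$. Define
\[
\hat m=\frac1N\sum_i\frac{\delta_{x_i}}{\nu(x_i)^2}.
\]
By~\eqref{eq:intensity}, $\E\hat m(X)\le\sqrt K$ and $\E\hat m(S_j)\le p_je_j\le4p_j$. Let $M(r)$ be the largest number of sets in $\cH$ whose pairwise symmetric differences have $\hat m$-mass more than $r$.

\smallskip\noindent\textbf{Entropy at one scale.}
Fix $0<r\le100\sqrt K$, and let $u=C_4\lambda^2(D/r^2+K/r)$ for a large constant $C_4$. Form a multiset $V$ by keeping each $x_i$ independently with probability $1-\exp(-u/(N\nu(x_i)^2))$. Over the randomness of both the sample and the thinning, $|V\cap S_j|$ is a sum of independent indicators with mean at most $4up_j$. Hence $\E e^{|V\cap S_j|}\le e^{8up_j}$. Except with probability $KN^{-3}\le N^{-2}$, we therefore have
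\begin{equation}\label{eq:counts}
|V\cap S_j|\le8up_j+3\lambda\qquad\text{for all }j.
\end{equation}

Suppose~\eqref{eq:counts} holds. Deleting at most $4K\lambda$ points leaves a multiset $V'$ with $|V'\cap S_j|\le8up_j$ for all $j$. Every packing $\nu'$ then has $\sum_{x\in V'}\nu'(x)\le8u\sum_j\nu'_jp_j\le8u$. By~\eqref{eq:cs}, a shattered subset of $V'$ has at most $\sqrt{8uD}$ points. So $\cH$ has VC dimension at most $4K\lambda+\sqrt{8uD}$ on $V$. By the Sauer--Shelah lemma, its number of traces on $V$ is at most
\[
\exp\big(2\lambda(4K\lambda+\sqrt{8uD})\big)\le e^{ur/4}.
\]

With probability at least $1-2N^{-2}$, the sample is such that~\eqref{eq:counts} has conditional probability at least $1/2$. Fix such a sample, and suppose that $M(r)>e^{ur/4}$. Take $\lfloor e^{ur/4}\rfloor+1$ sets witnessing this. Two of them, $H$ and $H'$, have the same trace on $V$ with probability $\exp(-u\,\hat m(H\triangle H'))\le e^{-ur}$. So all their traces are distinct with probability at least $1-2e^{-ur/2}>1/2$. This contradicts the bound on the number of traces. We conclude that
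\begin{equation}\label{eq:entropy}
\log M(r)\le ur/4\le C\lambda^2(D/r+K).
\end{equation}

\smallskip\noindent\textbf{Chaining.}
Use monotonicity of $M$ and a union bound over $O(\lambda)$ dyadic scales. With probability at least $0.95$, we have $\hat m(X)\le100\sqrt K$, and~\eqref{eq:entropy} holds for all $r\in[N^{-2},100\sqrt K]$. For smaller $r$ we use $\log(2M(r))\le N^2$. The failure probability of the entropy bound alone is at most $C\lambda/N^2$. When it holds, monotonicity extends it to $\log M(r)\le C\lambda^2(D/\sqrt K+K)$ for $r>100\sqrt K$. In that case
\begin{align*}
I:=\int_0^{\sqrt{\hat m(X)}}\sqrt{\log(2M(t^2))}\,dt
&\le1+C\lambda\sqrt D\int_{1/N}^{10K^{1/4}}\frac{dt}t+C\lambda\sqrt{\hat m(X)\big(D/\sqrt K+K\big)}.
\end{align*}
When it fails, $I\le N\sqrt{\hat m(X)}$. By Cauchy--Schwarz, the failure event contributes at most $N\cdot K^{1/4}\cdot\sqrt{C\lambda/N^2}=C\sqrt\lambda\,K^{1/4}$ to $\E I$. Since $\E\hat m(X)\le\sqrt K$, we obtain $\E I\le C(\lambda^2\sqrt D+\lambda K^{3/4})$. Lemma~\ref{lem:vc}(a), with weights $1/(N\nu(x_i))$, gives $\E\|\tilde p-\E\tilde p\|_\cH\le C\,\E I/\sqrt N$. Markov's inequality finishes the proof.
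\end{proof}

\subsection{Proof of Theorem~\ref{thm:dim}}

The lower bound is Proposition~\ref{prop:lower}. For the general upper bound, find $\nu$ by Lemma~\ref{lem:double}, and apply Lemma~\ref{lem:mix} with $\gamma=2+\frac12\lceil\log_2K\rceil$ and
\[
N=\frac{D+K^{3/2}}{\eps^2}\,\log^4\frac{dK}\eps.
\]
Since $D\le d\sqrt K$, we have $\log N=O(\log(dK/\eps))$. By Lemma~\ref{lem:entropy}, the error is $O(\eps)$ with probability at least $0.79$. The number of queries is $O(N\log(2K))$. The class $\cH$ enters this learner only through the budget $N$.

For (a), let $\nu$ be a packing with all loads at least $1/\rho$. Lemma~\ref{lem:vc}(b) and~\eqref{eq:intensity} give $\E\|\tilde p-\E\tilde p\|_\cH\le C\sqrt{\rho d/N}$. Apply Lemma~\ref{lem:mix} with $\gamma=1$ and $N=(\rho d+K^{3/2})/\eps^2$.

For (b), note that $D=\Lambda([n])$. Let $\nu$ be the sum of a packing attaining $\Lambda([n])$ and the packing used for (a). By~\eqref{eq:intensity}, $\operatorname{Var}\tilde p(x)\le p(x)/(N\nu(x))$. Hence
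\[
\E\|\tilde p-\E\tilde p\|_1\le\sum_x\sqrt{\frac{p(x)}{N\nu(x)}}\le\sqrt{D/N}.
\]
Apply Lemma~\ref{lem:mix} with $\gamma=2$ and $N=(D+K^{3/2})/\eps^2$. In (a) and (b), Markov's inequality gives error $O(\eps)$ with probability at least $2/3$. Rescaling $\eps$ in all three bounds completes the proof.\qed

\section{Conclusion}

We have determined the worst-case cost of learning any VC class from $K$ providers, and shown that the provider dimension governs the cost of each family once the model is large relative to $K$. Several questions remain. We do not know whether logarithmic factors are needed in Theorem~\ref{thm:dim} for general classes. When $D$ is much smaller than $K^{3/2}$, our results give the worst-case rate but not the rate of each family. Finally, it would be valuable to treat infinite families of providers, and providers whose sets must themselves be learned.

\begin{thebibliography}{CFGM16}\small
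\bibitem[BHPQ17]{BHPQ} A.~Blum, N.~Haghtalab, A.~Procaccia, and M.~Qiao. Collaborative PAC learning. \emph{NeurIPS}, 2017.
\bibitem[CFGM16]{CFGM} S.~Chakraborty, E.~Fischer, Y.~Goldhirsh, and A.~Matsliah. On the power of conditional samples in distribution testing. \emph{SIAM J. Comput.}, 45(4), 2016.
\bibitem[CL19]{CL} S.~Cl\'emen\c con and P.~Laforgue. Statistical learning from biased training samples. arXiv:1906.12304, 2019.
\bibitem[CRS15]{CRS} C.~Canonne, D.~Ron, and R.~Servedio. Testing probability distributions using conditional samples. \emph{SIAM J. Comput.}, 44(3), 2015.
\bibitem[CT06]{CT} T.~Cover and J.~Thomas. \emph{Elements of Information Theory}, 2nd edition. Wiley, 2006.
\bibitem[DL01]{DL} L.~Devroye and G.~Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.
\bibitem[Dud78]{Dudley} R.~Dudley. Central limit theorems for empirical measures. \emph{Ann. Probab.}, 6(6), 1978.
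\bibitem[FKT22]{FKT} D.~Fotakis, A.~Kalavasis, and C.~Tzamos. Perfect sampling from pairwise comparisons. \emph{NeurIPS}, 2022.
\bibitem[GVW88]{GVW} R.~Gill, Y.~Vardi, and J.~Wellner. Large sample theory of empirical distributions in biased sampling models. \emph{Ann. Statist.}, 16(3), 1988.
\bibitem[HO14]{HO} H.~He and A.~Owen. Optimal mixture weights in multiple importance sampling. arXiv:1411.3954, 2014.
\bibitem[HSK26]{HSK} M.~Harding, V.~Singh, and K.~Kandasamy. Learning from biased and costly data sources: minimax-optimal data collection under a budget. arXiv:2602.17894, 2026.
\bibitem[KSTV26]{KSTV} J.~Kleinberg, A.~Saberi, X.~Tan, and G.~Velegkas. Learning distributions from multiple data providers. arXiv:2607.24732, 2026.
\bibitem[LM19]{LM} G.~Lugosi and S.~Mendelson. Near-optimal mean estimators with respect to general norms. \emph{Probab. Theory Related Fields}, 175, 2019.
\bibitem[Pen24]{Peng} B.~Peng. The sample complexity of multi-distribution learning. \emph{COLT}, 2024.
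\bibitem[Var85]{Vardi} Y.~Vardi. Empirical distributions in selection bias models. \emph{Ann. Statist.}, 13(1), 1985.
\bibitem[Ver18]{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem[VG95]{VG} E.~Veach and L.~Guibas. Optimally combining sampling techniques for Monte Carlo rendering. \emph{SIGGRAPH}, 1995.
\bibitem[ZZC$^+$25]{ZZC} Z.~Zhang, W.~Zhan, Y.~Chen, S.~Du, and J.~Lee. Optimal multi-distribution learning. \emph{J. ACM}, 72(5), 2025.
\end{thebibliography}

\appendix
\section{Technical Lemmas}\label{app}

The first lemma is the classical chaining bound, stated for weighted points that need not be identically distributed. Its ingredients can be found in~\cite[Chapters 6 and 8]{Ver}.

\begin{lemma}[Weighted uniform convergence]\label{lem:vc}
Let $X_1,\dots,X_n$ be independent, and let $w_i=w_i(X_i)$ be bounded real weights. Put $\hat\mu=\sum_iw_i\delta_{X_i}$ and $\omega=\sum_iw_i^2\delta_{X_i}$. Let $M_\omega(r)$ be the largest number of sets in $\cH$ whose pairwise symmetric differences have $\omega$-mass more than $r$. Then:
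\begin{enumerate}
\item[(a)] $\displaystyle\E\|\hat\mu-\E\hat\mu\|_\cH\le C\,\E\int_0^{\sqrt{\omega(X)}}\sqrt{\log(2M_\omega(t^2))}\,dt$;
\item[(b)] $\E\|\hat\mu-\E\hat\mu\|_\cH\le C\big(d\,\E\sum_iw_i^2\big)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetrization, the left side is at most $2\,\E\sup_H|\sum_i\sigma_iw_i\1_H(X_i)|$, where the $\sigma_i$ are independent uniform signs. Given the points, this process is sub-Gaussian for the pseudometric $\omega(H\triangle H')^{1/2}$. Dudley's entropy integral gives (a). The VC packing bound $\log M_\omega(r)\le Cd\log(2\omega(X)/r)$ holds for every finite measure $\omega$ and $0<r\le\omega(X)$. Inserting it in (a) and using Jensen's inequality gives (b).
\end{proof}

The next two lemmas are used in the lower bounds.

\begin{lemma}[Divergence of one reply]\label{lem:kl}
Let $v,v'$ be finite measures with the same finite support, and let $v(S)>0$. Their normalized restrictions $v_S,v'_S$ to $S$ satisfy
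\[
\KL(v_S\|v'_S)\le\frac1{v(S)}\sum_{x\in S:\,v'(x)>0}\frac{(v(x)-v'(x))^2}{v'(x)}.
\]
\end{lemma}

\begin{proof}
The divergence equals $\sum_{x\in S}\frac{v(x)}{v(S)}\log\frac{v(x)}{v'(x)}+\log\frac{v'(S)}{v(S)}$. Apply $\log z\le z-1$ to each logarithm.
\end{proof}

\begin{lemma}[Two-point bound]\label{lem:two}
Suppose that some $H\in\cH$ has a point $o$ on one side and a finite nonempty set $F$ on the other. Suppose that every provider containing $o$ contains at most one point of $F$. Then $\qs(\eps,\delta)\ge c|F|\log(1/\delta)/\eps^2$.
\end{lemma}

\begin{proof}
Let $\alpha=4\eps$, and let $p_\pm$ be the normalization of $\delta_o+\frac{1\pm\alpha}{|F|}\sum_{x\in F}\delta_x$. Then $|p_+(H)-p_-(H)|=2\alpha/(4-\alpha^2)>2\eps$. So a successful learner distinguishes $p_+$ from $p_-$ with error probability at most $\delta$. A provider that misses $o$ has the same reply distribution under both targets. For any other provider, the divergence is at most $8\alpha^2/|F|$ by Lemma~\ref{lem:kl}. For a learner with $q$ queries, the chain rule and data processing give
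\[
\frac{8\alpha^2q}{|F|}\ge(1-2\delta)\log\frac{1-\delta}\delta\ge c\log\frac1\delta.\qedhere
\]
\end{proof}

\end{document}
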